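\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\LN{\mathcal L^N}
\def\HN{\mathcal H^{N-1}}
\def\Q{\mathcal Q}
\def\CQ{\mathcal{CQ}}
\def\m{\mathbf m}
\def\ol{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Integral representation in $BV\times L^p$ without a recession hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relax functionals $\int f(x,u,v,\nabla u)\,dx$ with linear growth in $\nabla u$ and superlinear growth in $v$. Under growth conditions alone, the relaxed energy is a partial Legendre transform of relaxed energies of $u$ only. If the minimum of $f$ over $v$ is continuous in $(x,u)$ up to sublinear errors, we obtain an explicit integral representation. This extends the theorems of Carita and Zappale, with no assumption on a recession function, no convexity, and an arbitrary closed constraint on $v$. Two examples show that their jump density is incorrect without a recession hypothesis, and that under growth conditions alone an integral representation may not exist.

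Keywords: relaxation, convexity-quasiconvexity, functions of bounded variation, duality.

MSC classification: 49J45, 49N15.
\end{abstract}

\section{Introduction}

Functionals of two unknown fields, only one of which is differentiated, describe solids whose energy depends on a chemical composition or on a magnetization \cite{FKP1,FKP2}, shells with directors \cite{LDR}, and the splitting of an image into cartoon and texture \cite{VO}. When the growth in the gradient is linear, the first field develops singularities on sets where the second has no pointwise meaning. The problem is to determine what remains of their interaction in the relaxed energy.

Let $\Omega\subset\R^N$ be bounded and open, and let $U\subset\R^m$ be closed and nonempty. Let $f:\Omega\times\R^d\times U\times\R^{d\times N}\to[0,+\infty)$ be a Borel function, continuous in its last three variables. Set
\[
J(u,v):=\int_\Omega f(x,u,v,\nabla u)\,dx,\qquad (u,v)\in W^{1,1}(\Omega;\R^d)\times L^1(\Omega;U),
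\]
and, for $(u,v)\in BV(\Omega;\R^d)\times L^1(\Omega;\R^m)$,
\[
\ol J(u,v):=\inf\Big\{\liminf_{n\to\infty}J(u_n,v_n):\ u_n\to u\text{ in }L^1,\ v_n\rightharpoonup v\text{ in }L^1\Big\}.
\]
If $U=\R^m$ and $1<p\le\infty$, we define $\ol J_p$ in the same way, with $v_n\rightharpoonup v$ in $L^p$ (weakly$^*$ if $p=\infty$). With $Q$ the unit cube, the convex-quasiconvex envelope of $f$ is
\[
\CQ f(x,z,b,\xi):=\inf\Big\{\int_Q f(x,z,\eta,\xi+\nabla\varphi)\,dy:\ \eta\in L^\infty(Q;U),\ \int_Q\eta\,dy=b,\ \varphi\in W^{1,\infty}_0(Q;\R^d)\Big\},
\]
where $\inf\emptyset=+\infty$.

Our starting point is \cite[Theorems 1.1 and 1.2]{CZ}, by Carita and Zappale. They take $U=\R^m$ and $f$ continuous, define
\begin{equation}\label{fpinf}
f_p^\infty(x,z,b,\xi):=\limsup_{t\to+\infty}\tfrac1t f(x,z,t^{1/p}b,t\xi),
\end{equation}
and assume, for $1<p<\infty$:
\begin{itemize}
\item[$(H_0)$] $f=\CQ f$;
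\item[$(H_1)_p$] $\frac1C(|b|^p+|\xi|)-C\le f\le C(1+|b|^p+|\xi|)$;
\item[$(H_2)_p$] (1) for $(x,z),(x',z')$ in any compact set, with a modulus $\omega$ depending on that set,
\[
|f(x,z,b,\xi)-f(x',z',b,\xi)|\le\omega(|x-x'|+|z-z'|)(1+|b|^p+|\xi|);
\]
(2) $f(x,z,b,\xi)-f(x_0,z,b,\xi)\ge-o(1)(1+|b|^p+|\xi|)$ as $x\to x_0$, uniformly in $(z,b,\xi)$;
\item[$(H_3)_p$] $|f-f_p^\infty|\le C(|b|^{(1-\tau)p}+|\xi|^{1-\tau})$ for some $\tau\in(0,1]$, whenever $|b|^p+|\xi|>C$.
\end{itemize}
For $p=\infty$ one reads $1/p=0$, deletes the powers of $|b|$, and requires the estimates for $|b|\le M$, with constants depending on $M$. Writing $\xi_u:=dD^cu/d|D^cu|$, their result is
\begin{equation}\label{CZ}
\ol J_p(u,v)=\int_\Omega f(x,u,v,\nabla u)\,dx+\int_{J_u}K_p(x,u^+,u^-,\nu_u)\,d\HN+\int_\Omega f_p^\infty(x,u,0,\xi_u)\,d|D^cu|,
\end{equation}
where
\begin{equation}\label{Kp}
K_p(x,z^+,z^-,\nu):=\inf\Big\{\int_{Q_\nu}f_p^\infty(x,w,\eta,\nabla w)\,dy:\ w\in\mathcal A,\ \eta\in L^\infty(Q_\nu;\R^m),\ \int_{Q_\nu}\eta\,dy=0\Big\}.
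\end{equation}
Here $Q_\nu$ is a unit cube with two faces orthogonal to $\nu$. The class $\mathcal A=\mathcal A(z^+,z^-,\nu)$ consists of the $w\in W^{1,1}(Q_\nu;\R^d)$ that equal $z^\pm$ on $\{y\cdot\nu=\pm\frac12\}$ and are periodic in the remaining directions.

We determine how much of this list is needed. Our hypotheses bear mainly on the reduced density
\[
g(x,z,\xi):=\inf_{b\in U}f(x,z,b,\xi).
\]
\begin{itemize}
\item[$(A_1)$] There are $C>0$ and $\theta\ge0$, with $\theta(t)/t\to+\infty$ as $t\to+\infty$, such that
\[
f(x,z,b,\xi)\ge\theta(|b|)+\tfrac1C|\xi|-C,\qquad g(x,z,\xi)\le C(1+|\xi|).
\]
\item[$(A_2)$] For every $(x_0,z_0)\in\Omega\times\R^d$ and $\e>0$ there are $\delta,L>0$ such that
\[
|g(x,z,\xi)-g(x_0,z_0,\xi)|\le\e|\xi|+L\qquad\text{for }|x-x_0|\le\delta,\ |z-z_0|\le\delta\text{ and all }\xi.
\]
\end{itemize}
For a function $h(x,z,\xi)$, let $\Q h$ be its quasiconvex envelope in $\xi$, let $h^\infty(x,z,\xi):=\limsup_{t\to+\infty}h(x,z,t\xi)/t$, and set
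\begin{equation}\label{K}
K_h(x,z^+,z^-,\nu):=\lim_{t\to+\infty}\ \inf_{w\in\mathcal A(z^+,z^-,\nu)}\ \frac1t\int_{Q_\nu}h(x,w,t\nabla w)\,dy.
\end{equation}
This limit exists even when $h(x,z,t\xi)/t$ has none (Lemma \ref{surface}). Finally, let $\hat f$ be the lower semicontinuous envelope of $\CQ f$ in $b$. If $U=\R^m$, then $\hat f=\CQ f$.

\begin{theorem}\label{main}
Assume $(A_1)$ and $(A_2)$. Then, for every $(u,v)\in BV(\Omega;\R^d)\times L^1(\Omega;\R^m)$,
\[
\ol J(u,v)=\int_\Omega\hat f(x,u,v,\nabla u)\,dx+\int_{J_u}K_g(x,u^+,u^-,\nu_u)\,d\HN+\int_\Omega(\Q g)^\infty(x,u,\xi_u)\,d|D^cu|.
\]
\end{theorem}

For $1<p<\infty$, hypothesis $(H_1)_p$ implies $(A_1)$ and $\ol J_p=\ol J$ on $BV\times L^p$. For continuous $f$, \emph{either one} of $(H_2)_p(1)$ and $(H_3)_p$ then implies $(A_2)$; see Remark \ref{implies}. Theorem \ref{main} also admits densities that are only measurable in $x$ and have no upper bound in $b$. The set $U$ may be, for instance, a sphere, a simplex or a finite set. The case $p=\infty$ takes the following form.

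\begin{theorem}\label{maininfty}
Let $U=\R^m$ and assume $(H_1)_\infty$. Suppose that $g^M:=\min_{|b|\le M}f$ satisfies $(A_2)$ for every $M\in\mathbb N$. Then, for every $(u,v)\in BV(\Omega;\R^d)\times L^\infty(\Omega;\R^m)$,
\begin{align*}
\ol J_\infty(u,v)=\int_\Omega\CQ f(x,u,v,\nabla u)\,dx&+\int_{J_u}\inf_MK_{g^M}(x,u^+,u^-,\nu_u)\,d\HN\\
&+\int_\Omega\inf_M(\Q g^M)^\infty(x,u,\xi_u)\,d|D^cu|.
\end{align*}
\end{theorem}

The original formula is recovered under fewer assumptions.

\begin{corollary}\label{cor}
Let $1<p\le\infty$, and let $f$ be continuous and satisfy $(H_0)$ and $(H_1)_p$. Then \eqref{CZ} holds in each of the following cases:
\begin{itemize}
\item[a)] $(H_3)_p$ holds;
\item[b)] $(H_2)_p(1)$ holds and the upper limit in \eqref{fpinf} is a limit.
\end{itemize}
\end{corollary}

These results rest on an exact elimination of $v$, which needs only the growth conditions. For $\zeta\in\R^m$ put
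\begin{equation}\label{gzeta}
g_\zeta(x,z,\xi):=\inf_{b\in U}\{f(x,z,b,\xi)-\zeta\cdot b\}.
\end{equation}
Let $\mathcal Bh$ and $\mathcal Sh$ be the bulk and surface densities that the Dirichlet problems \eqref{BS} below associate with $h$. Let $\ol G^c(u)$ be the Cantor part of the relaxation of $\int_\Omega g(x,u,\nabla u)\,dx$.

\begin{theorem}\label{general}
Assume only $(A_1)$. Then, for every $(u,v)\in BV(\Omega;\R^d)\times L^1(\Omega;\R^m)$,
\[
\ol J(u,v)=\int_\Omega\sup_{\zeta\in\mathbb Q^m}\big\{\zeta\cdot v+\mathcal Bg_\zeta(x,u,\nabla u)\big\}\,dx+\int_{J_u}\mathcal Sg(x,u^+,u^-,\nu_u)\,d\HN+\ol G^c(u).
\]
\end{theorem}

In particular, an integral representation always holds when $u\in SBV$. One might hope that \eqref{CZ} survives without $(H_3)_p$, or that the last term in Theorem \ref{general} is always an integral. Both statements are false.

\begin{theorem}\label{examples}
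Let $1<p\le\infty$ and $U=\R^m$.
\begin{itemize}
\item[i)] For $N=2$ and $d=3$ there is a continuous $f$ satisfying $(H_0)$, $(H_1)_p$ and $(H_2)_p$ for which \eqref{CZ} fails.
\item[ii)] For $N=d=1$ there is a continuous $f$, convex in $(b,\xi)$ and satisfying $(H_1)_p$, with the following property. No Borel functions $\Phi,\Psi\ge0$ satisfy
\begin{equation}\label{norep}
\ol J_p(u,0)=\int_\Omega\Phi(x,u,u')\,dx+\int_\Omega\Psi(x,u,\xi_u)\,d|D^cu|
\end{equation}
for all continuous $u\in BV(\Omega)$.
\end{itemize}
\end{theorem}

For continuous densities satisfying $(H_0)$ and $(H_1)_p$, the roles of the other two hypotheses are thus settled. Under $(H_3)_p$, hypothesis $(H_2)_p$ is superfluous. Under $(H_2)_p$ alone there is an integral representation, but $K_p$ has to be replaced. With neither of them there may be no representation. We do not claim that $(A_2)$ is necessary for an individual $f$.

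Earlier results for two fields treat densities $f(v,\nabla u)$ \cite{FKP1,CZ2}, additively decoupled densities \cite{RZ1}, or limits $u\in W^{1,1}$ \cite{RZ2}. Linear growth in $v$ leads to measures and to different phenomena \cite{KKZ}, and is not considered here. For a single field, the model for \eqref{CZ} is due to Fonseca and M\"uller \cite{FM}; see also \cite{AD,BFM,FL}. Rindler and Shaw \cite{RS1,RS2} replaced the continuity assumptions and the rate of convergence by the existence of a strong recession function. Several of these single-field results allow degenerate coercivity in $\xi$, which we do not.

Our proofs borrow from several sources. Section \ref{notpre} adapts the global method of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}. The truncation and mollification arguments are in the spirit of \cite{FM,AMT}. Minimizing out a field against a Lagrange multiplier is a classical device in optimal design \cite{KS}. The first example is built on M\"uller's use of a weak $L^1$ estimate to produce quasiconvex functions of linear growth \cite{Mu}. The second was suggested by the singular reference measures of Bouchitt\'e and Dal Maso \cite{BD}.

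Section \ref{notpre} fixes the notation and treats functionals of one field, and Section \ref{densities} studies the densities. Theorems \ref{general} and \ref{main} are proved in Section \ref{Lp}, and Theorem \ref{maininfty} and Corollary \ref{cor} in Section \ref{Linfty}. The Appendix contains the two examples.

\section{Notations and auxiliary results}\label{notpre}

We follow \cite{AFP} for functions of bounded variation. Outside the approximate discontinuity set $S_u$, we identify $u$ with its approximate limit. We set $\lambda_u:=\LN+|Du|$ and write $|E|$ for $\LN(E)$. Cubes are open, and boundary values on them are inner traces. For each $\nu\in S^{N-1}$ we fix a cube $Q_\nu$ centred at $0$, with $Q_{e_N}=Q$, and put $Q_\nu(x,r):=x+rQ_\nu$. The function $u_{x,z^\pm,\nu}$ equals $z^\pm$ where $\pm(y-x)\cdot\nu>0$.

We use the following known facts.
\begin{itemize}
\item[(F1)] For open $A$, every $u\in BV(A;\R^d)$ is the $L^1$ limit of maps $u_n\in W^{1,1}(A;\R^d)$ with $\int_A|\nabla u_n|\to|Du|(A)$. On a cube, strict convergence implies convergence of the traces in $L^1$ \cite[Theorems 3.9 and 3.88]{AFP}.
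\item[(F2)] If $R$ is a cube, every $\psi\in L^1(\partial R;\R^d)$ is the trace of a $W^{1,1}$ map supported arbitrarily close to $\partial R$, whose gradient has $L^1$ norm at most $C(N,d)\|\psi\|_{L^1}$. This is Gagliardo's theorem; see \cite[Chapter 2]{G}.
\item[(F3)] At $\LN$-a.e.\ $x_0$, put $\kappa=N$, $\nu=e_N$ and $u_0=u(x_0)+\nabla u(x_0)(\cdot-x_0)$. At $\HN$-a.e.\ $x_0\in J_u$, put $\kappa=N-1$, $\nu=\nu_u(x_0)$ and $u_0=u_{x_0,u^\pm(x_0),\nu}$. In both cases the blow-ups of $u$ converge strictly on $Q_\nu$. Hence, with $R_r:=Q_\nu(x_0,r)$,
\[
\lim_{r\to0}r^{-\kappa}\lambda_u(R_r)\in(0,+\infty),\qquad\int_{\partial R_r}|u-u_0|\,d\HN=o(r^\kappa).
\]
\item[(F4)] The measure $|D^cu|$ vanishes on $S_u$ and on $\{x\notin S_u:u(x)=0\}$ \cite[Proposition 3.92]{AFP}. The matrix $\xi_u$ has rank one $|D^cu|$-a.e.\ \cite{A}.
\item[(F5)] Let $q$ be quasiconvex with $0\le q\le C(1+|\xi|)$, and let $A$ be a ball. If $w_n\in W^{1,1}(A;\R^d)$ converges in $L^1$ to $w\in BV(A;\R^d)$, then \cite{AD}
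\[
\liminf_{n\to\infty}\int_Aq(\nabla w_n)\,dx\ge\int_Aq(\nabla w)\,dx+\int_Aq^\infty\Big(\frac{dD^sw}{d|D^sw|}\Big)\,d|D^sw|.
\]
\end{itemize}

Let $\mathcal E$ be the class of Borel functions $h(x,z,\xi)$ that are continuous in $(z,\xi)$ and satisfy $\frac1C|\xi|-C\le h\le C(1+|\xi|)$ for some $C$. Unless we say otherwise, generic constants $C$ depend only on the dimensions and on these bounds. For $h\in\mathcal E$, an open set $A\subset\Omega$ and a cube $R$, define
\begin{gather*}
H(w;A):=\int_Ah(x,w,\nabla w)\,dx,\\
\ol H(u;A):=\inf\Big\{\liminf_{n\to\infty}H(u_n;A):u_n\in W^{1,1}(A;\R^d),\ u_n\to u\text{ in }L^1(A;\R^d)\Big\},\\
\m_h(u;R):=\inf\{H(w;R):w\in W^{1,1}(R;\R^d),\ w=u\text{ on }\partial R\},
\end{gather*}
and
\begin{equation}\label{BS}
\begin{aligned}
\mathcal Bh(x,z,\xi)&:=\limsup_{r\to0}r^{-N}\m_h\big(z+\xi(\cdot-x);Q(x,r)\big),\\
\mathcal Sh(x,z^+,z^-,\nu)&:=\limsup_{r\to0}r^{1-N}\m_h\big(u_{x,z^\pm,\nu};Q_\nu(x,r)\big).
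\end{aligned}
\end{equation}
By a diagonal argument, $\ol H(\cdot;A)$ is $L^1$-lower semicontinuous and recovery sequences exist. In proofs about the class $\mathcal E$ we add a constant to the integrands, so that $h\ge|\xi|/C$.

\begin{lemma}\label{measure}
Let $h,h_1,h_2\in\mathcal E$ and $u\in BV(\Omega;\R^d)$.
\begin{itemize}
\item[a)] $\ol H(u;\cdot)$ extends to a finite Borel measure, and $\frac1C|Du|-C\LN\le\ol H(u;\cdot)\le C\lambda_u$.
\item[b)] If $|h_1-h_2|\le\e|\xi|+a(x)$ with $a\in L^1(\Omega)$, then for every Borel set $E$
\[
|\ol H_1(u;E)-\ol H_2(u;E)|\le C\e\lambda_u(E)+\int_Ea\,dx.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The bounds in a) follow from (F1) and the lower semicontinuity of the total variation. The set function is increasing, and it is superadditive on disjoint open sets.

Let $A'\Subset A$ and $B$ be open, and let $u_n,u_n'$ be recovery sequences on $A$ and $B$. Take $k$ cut-off functions $\varphi_i$ between $A'$ and $A$ with disjoint transition layers. Both sequences have gradients bounded in $L^1$. So for each $n$ one of the maps $\varphi_iu_n+(1-\varphi_i)u_n'$ has energy on $A'\cup B$ at most
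\[
H(u_n;A)+H(u_n';B)+C_u/k+C_k\|u_n-u_n'\|_{L^1(A\cap B)}.
\]
Hence $\ol H(u;A'\cup B)\le\ol H(u;A)+\ol H(u;B)$. Together with the upper bound, this gives inner regularity and then subadditivity. The De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP} proves a).

Recovery sequences on $A$ satisfy $\limsup_n\int_A|\nabla u_n|\le C\lambda_u(A)$. This gives b) for open sets, and hence for Borel sets.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $h\in\mathcal E$, let $R'\Subset R$ be cubes, and let $u,u'\in BV(R;\R^d)$. Then
\begin{itemize}
\item[a)] $|\m_h(u;R)-\m_h(u';R)|\le C\int_{\partial R}|u-u'|\,d\HN$;
\item[b)] $\m_h(u;R)\le\ol H(u;R)$;
\item[c)] $\m_h(u;R)\le\m_h(u;R')+C\lambda_u(R\setminus R')$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Add to a competitor $w$ an extension of $u'-u$ given by (F2), supported in a layer $\Sigma$. The energy increases by at most $C\int_\Sigma(1+|\nabla w|)+C\|u-u'\|_{L^1(\partial R)}$, and $|\Sigma|$ is arbitrarily small.

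b) A recovery sequence on $R$ satisfies
\[
\limsup_n\int_{R\setminus R'}|\nabla u_n|\le C\big(\ol H(u;R)-\ol H(u;R')\big)\le C\lambda_u(R\setminus R').
\]
Apply the trace inequality to $\varphi(u_n-u)$, where $\varphi=0$ on $R'$ and $\varphi=1$ near $\partial R$. Letting $n\to\infty$ and then $R'\uparrow R$ shows that $u_n\to u$ in $L^1(\partial R)$. Now use a).

c) Extend a competitor $w$ on $R'$ by $u$. Since $|Dw|=|Du|$ on $R\setminus R'$, part b) and Lemma \ref{measure} give $\m_h(u;R)\le\ol H(w;R)\le H(w;R')+C\lambda_u(R\setminus R')$.
\end{proof}

\begin{proposition}\label{global}
For $h\in\mathcal E$ and $u\in BV(\Omega;\R^d)$, the densities of $\ol H(u;\cdot)$ with respect to $\LN$ and $\HN\lfloor J_u$ are $\mathcal Bh(x,u,\nabla u)$ and $\mathcal Sh(x,u^+,u^-,\nu_u)$.
\end{proposition}
\begin{proof}
At almost every point as in (F3), the ratio $r^{-\kappa}\ol H(u;R_r)$ tends to the relevant density. By Lemma \ref{dirichlet} a), we also have $\m_h(u;R_r)-\m_h(u_0;R_r)=o(r^\kappa)$. Fix $\e>0$, and let $E$ be the set of such points at which
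\begin{equation}\label{bad}
\m_h(u;R_r)<\ol H(u;R_r)-2\e\lambda_u(R_r)
\end{equation}
for arbitrarily small $r$. In view of Lemma \ref{dirichlet} b), it suffices to show that the outer measure $\lambda_u^*(E)$ is zero.

By (F3), at each $x_0\in E$ we have $\lambda_u(\partial R_r)=o(\lambda_u(R_r))$. For small $r$ we also have $\lambda_u(\ol B(x_0,5\sqrt Nr))\le D\lambda_u(R_r)$, with $D=D(N)$. Let $\delta>0$. Vitali's covering lemma gives finitely many cubes $R^i\Subset\Omega$ with disjoint closures and sides less than $\delta$, which satisfy \eqref{bad} and
\[
C|Du|(\partial R^i)\le\e\lambda_u(R^i),\qquad\lambda_u^*(E)\le2D\sum_i\lambda_u(R^i).
\]
Here $C$ is the constant of Lemma \ref{measure} a).

In each $R^i$, replace $u$ by a competitor whose energy is below the right-hand side of \eqref{bad}. The resulting map $u_\delta$ satisfies $|Du_\delta|(\partial R^i)=|Du|(\partial R^i)$. Therefore
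\[
\ol H(u_\delta;\Omega)\le\ol H(u;\Omega)-\e\sum_i\lambda_u(R^i)\le\ol H(u;\Omega)-\frac{\e}{2D}\lambda_u^*(E).
\]
Poincar\'e's inequality gives $\|u_\delta-u\|_{L^1}\le C\delta\lambda_u(\Omega)$. Lower semicontinuity as $\delta\to0$ now forces $\lambda_u^*(E)=0$.
\end{proof}

The next lemma allows us to compare integrands that are close only for $z$ in a bounded set.

\begin{lemma}\label{freeze}
Let $h,h_1,h_2\in\mathcal E$, $z_0\in\R^d$, $\rho>0$ and $k\in\mathbb N$. Let $T_j$ be the projection onto $\ol B(z_0,2^j\rho)$.
\begin{itemize}
\item[a)] For every $w\in W^{1,1}(A;\R^d)$ there is $j\in\{1,\dots,k\}$ such that
\[
H(T_j\circ w;A)\le H(w;A)+\frac Ck\int_A|\nabla w|\,dx+C|A\cap\{|w-z_0|>2\rho\}|.
\]
\item[b)] Let $R$ be a cube of side $r$, and let $u_0\in BV(R;\R^d)$ take values in $\ol B(z_0,\rho)$. If $|h_1-h_2|\le\e|\xi|+a(x)$ for $x\in R$ and $|z-z_0|\le2^k\rho$, then
\[
|\m_{h_1}(u_0;R)-\m_{h_2}(u_0;R)|\le C\Big(\e+\frac1k+\frac r\rho\Big)\lambda_{u_0}(R)+\int_Ra\,dx.
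\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $s:=|w-z_0|$. On $\{s\le2^j\rho\}$, the maps $w$ and $T_j\circ w$ agree a.e., and so do their gradients. Elsewhere $|\nabla(T_j\circ w)|\le2^j\rho s^{-1}|\nabla w|$. Since $\sum_{j\ge1}2^j\rho s^{-1}\chi_{\{2^j\rho<s\}}\le2$, averaging over $j$ gives a).

For b), let $w$ be an almost minimizer for $h_2$. Then $\int_R|\nabla w|\le C\lambda_{u_0}(R)$, and by Poincar\'e's inequality
\[
|\{s>2\rho\}|\le\rho^{-1}\int_R|w-u_0|\le Cr\rho^{-1}\lambda_{u_0}(R).
\]
Apply a) to $h_2$, and use $T_j\circ w$ as a competitor for $h_1$. Then exchange $h_1$ and $h_2$.
\end{proof}

\section{Properties of the energy densities}\label{densities}

\subsection{The reduced densities}

From now until the Appendix we assume $(A_1)$. It implies that for every $\e>0$
\begin{equation}\label{super}
|b|\le\e f(x,z,b,\xi)+C_\e.
\end{equation}
In particular, $\{v_n\}$ is equi-integrable whenever $J(u_n,v_n)$ is bounded. We also use \eqref{gzeta} when $\zeta=\zeta(x)$ is a bounded Borel function.

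\begin{lemma}\label{reduced}
Let $|\zeta|,|\zeta'|\le\Lambda$. Then $g_\zeta\in\mathcal E$, with constants depending only on $\Lambda$ and $f$, and for every $\e>0$
\begin{equation}\label{tilt}
|g_\zeta-g_{\zeta'}|\le|\zeta-\zeta'|\,(\e|\xi|+C_{\e,\Lambda}).
\end{equation}
Moreover, for $w\in W^{1,1}(\Omega;\R^d)$ and $\delta\in(0,1]$ there is a measurable $\eta:\Omega\to U$ with
\begin{equation}\label{select}
f(x,w,\eta,\nabla w)-\zeta\cdot\eta\le g_\zeta(x,w,\nabla w)+\delta,\qquad f(x,w,\eta,\nabla w)\le C_\Lambda(1+|\nabla w|).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{super}, $\frac12f-C_\Lambda\le f-\zeta\cdot b\le\frac32f+C_\Lambda$. This gives the growth bounds for $g_\zeta$. It also shows that every $b$ within $1$ of the infimum in \eqref{gzeta} satisfies $f\le C_\Lambda(1+|\xi|)$. By \eqref{super} again, such $b$ satisfy $|b|\le\e|\xi|+C_{\e,\Lambda}$.

Hence the infimum is attained and is continuous in $(z,\xi)$, and \eqref{tilt} holds. The infimum may be taken over a fixed dense sequence in $U$, so $g_\zeta$ is Borel. For $\eta(x)$, take the first term of this sequence that satisfies the first inequality in \eqref{select}.
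\end{proof}

\begin{remark}\label{implies}\rm
By \eqref{tilt}, if $g$ satisfies $(A_2)$, then so does $g_\zeta$ for constant $\zeta$.

Under $(H_1)_p$, the minimizers of $f(x,z,\cdot,\xi)$ satisfy $|b|^p\le C(1+|\xi|)$. Therefore $(H_2)_p(1)$ implies $(A_2)$. Suppose instead that $f$ is continuous and $(H_3)_p$ holds. Then the continuous functions
\[
\tfrac1tg(x,z,t\xi)=\min_{|b|\le C}\tfrac1tf(x,z,t^{1/p}b,t\xi),\qquad|\xi|=1,\ t\ge1,
\]
converge uniformly as $t\to+\infty$, which again gives $(A_2)$. For $p=\infty$, the same arguments apply to each $g^M$.
\end{remark}

\subsection{Envelopes and recession functions}

We suppress $(x,z)$ in this subsection. For $h\in\mathcal E$, the envelope
\[
\Q h(\xi)=\inf\Big\{\int_Qh(\xi+\nabla\varphi)\,dy:\varphi\in W_0^{1,\infty}(Q;\R^d)\Big\}
\]
is quasiconvex, hence convex along rank-one lines and $C$-Lipschitz \cite{D}. By density, the infimum may be taken over $W_0^{1,1}$. Coercivity gives
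\begin{equation}\label{Qstable}
|h_1-h_2|\le\e|\xi|+L\quad\Longrightarrow\quad|\Q h_1-\Q h_2|\le C\e(1+|\xi|)+L.
\end{equation}

\begin{lemma}\label{envelope}
\begin{itemize}
\item[a)] We have $\Q g=\inf_b\CQ f(b,\cdot)$ and $\hat f(b,\xi)=\sup_{\zeta\in\mathbb Q^m}\{\zeta\cdot b+\Q g_\zeta(\xi)\}$. If $b$ is interior to $U$, then $\hat f(b,\xi)=\CQ f(b,\xi)$.
\item[b)] If $b\in U$ and $\xi$ has rank one, then $(\Q g)^\infty(\xi)=\lim_{t\to+\infty}\hat f(b,t\xi)/t$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\CQ f(\cdot,\xi)$ is convex: split $Q$ into two boxes, and fill each with rescaled copies of one admissible pair. It is nonnegative and finite on $U$. So $\hat f(\cdot,\xi)$ is its biconjugate, and the two agree in the interior of $U$.

For Lipschitz $\varphi$, the selection in Lemma \ref{reduced} is bounded. Minimizing first over $\eta$ therefore gives
\[
\inf_b\{\CQ f(b,\xi)-\zeta\cdot b\}=\Q g_\zeta(\xi).
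\]
This function of $\zeta$ is concave and finite, hence continuous, and a) follows.

By \eqref{tilt} and \eqref{Qstable}, $(\Q g_\zeta)^\infty=(\Q g)^\infty$. For $\xi$ of rank one, convexity then gives $\Q g_\zeta(t\xi)\le\Q g_\zeta(0)+t(\Q g)^\infty(\xi)$ for $t\ge0$. By a),
\[
\Q g(t\xi)\le\hat f(b,t\xi)\le\hat f(b,0)+t(\Q g)^\infty(\xi).
\]
Since $t\mapsto\Q g(t\xi)$ is convex, b) follows.
\end{proof}

\subsection{The surface energy density}

\begin{lemma}\label{surface}
Let $h\in\mathcal E$.
\begin{itemize}
\item[a)] The limit \eqref{K} exists. If $h$ does not depend on $x$, it equals $\mathcal Sh$.
\item[b)] If $h$ satisfies $(A_2)$, then $\mathcal Sh=K_h$.
\item[c)] Suppose in addition that $h$ is quasiconvex and that the upper limit defining $h^\infty$ is a limit. Then
\[
K_h(x,z^+,z^-,\nu)=\inf_{w\in\mathcal A}\int_{Q_\nu}h^\infty(x,w,\nabla w)\,dy.
\]
\end{itemize}
\end{lemma}
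\begin{proof}
a) Since $x$ is frozen in \eqref{K}, we may assume $h=h(z,\xi)$. Put $u_0:=u_{0,z^\pm,\nu}$ and $\mu(r):=r^{1-N}\m_h(u_0;rQ_\nu)$. Let $k(t)$ be the infimum in \eqref{K}. Maps equal to $u_0$ on $\partial Q_\nu$ belong to $\mathcal A$, so scaling gives $k(t)\le\mu(1/t)$.

Conversely, fix $r$ and let $t$ be large. Take $w\in\mathcal A$ with energy at most $k(t)+1/t$. By coercivity and the boundary condition, $\|w\|_{W^{1,1}}$ is bounded independently of $t$, and so is $\|w\|_{L^1(\partial Q_\nu)}$. Extend $w$ periodically in the directions orthogonal to $\nu$, and by $z^\pm$ where $\pm y\cdot\nu>\frac12$.

Let $n$ be the largest odd integer below $rt$, and put $R':=(n/t)Q_\nu$. The map $w(t\,\cdot)$ has energy at most $r^{N-1}(k(t)+1/t)+Cr^N$ on $R'$. Its trace differs from that of $u_0$ only on $O(n^{N-2})$ faces of side $1/t$, and not at all if $N=1$. So the difference is $O(1/t)$ in $L^1(\partial R')$. Since $R'$ exhausts $rQ_\nu$ as $t\to+\infty$, Lemma \ref{dirichlet} a) and c) give $\mu(r)\le\liminf_tk(t)+Cr$. Therefore
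\[
\limsup_{r\to0}\mu(r)\le\liminf_{t\to+\infty}k(t)\le\limsup_{t\to+\infty}k(t)\le\limsup_{r\to0}\mu(r).
\]

b) Lemma \ref{freeze} b), with $z_0=0$ and $\rho>|z^\pm|$, has the following consequence. We have $\mathcal Sh_1(x_0,\cdot)=\mathcal Sh_2(x_0,\cdot)$ provided that, for every $\e>0$ and every compact $Z\subset\R^d$, there is $L$ such that
\begin{equation}\label{close}
|h_1-h_2|\le\e|\xi|+L\qquad\text{for }z\in Z\text{ and }x\text{ near }x_0.
\end{equation}
By $(A_2)$ and a finite covering of $Z$, this holds for $h_1=h$ and $h_2=h(x_0,\cdot,\cdot)$. Now apply a).

c) The functions $h(x_0,z,t\xi)/t$ are $C$-Lipschitz in $\xi$. By $(A_2)$, they are asymptotically equicontinuous in $z$ as $t\to+\infty$. Hence they converge uniformly on $Z\times\{|\xi|=1\}$, and the limit is continuous. So \eqref{close} also holds with $h_2=h^\infty(x_0,\cdot,\cdot)\in\mathcal E$. For this integrand $k(t)$ is constant, and a) and b) give the claim.
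\end{proof}

\section{Main Results: $BV\times L^p$, $1<p<\infty$}\label{Lp}

We work with $\ol J$, which covers $\ol J_p$. Fix $u\in BV(\Omega;\R^d)$, and let $\ol G_\zeta(u;\cdot)$ be the measure that Lemma \ref{measure} associates with $g_\zeta$. By \eqref{tilt} and Lemma \ref{measure} b), for $|\zeta|,|\zeta'|\le\Lambda$ and every $\e>0$,
\[
|\ol G_\zeta(u;E)-\ol G_{\zeta'}(u;E)|\le C_\Lambda\e\lambda_u(E)+C_{\e,\Lambda}\int_E|\zeta-\zeta'|\,dx.
\]
Taking $|E|=0$ shows that the singular part does not depend on $\zeta$. Thus
\[
\ol G_\zeta(u;\cdot)=\gamma_\zeta\LN+\sigma,\qquad\sigma\perp\LN,
\]
and $|\gamma_\zeta-\gamma_{\zeta'}|\le C_\Lambda\e(1+|\nabla u|)+C_{\e,\Lambda}|\zeta-\zeta'|$ a.e. Define
\[
\Gamma(x,b):=\sup_{\zeta\in\mathbb Q^m}\{\zeta\cdot b+\gamma_\zeta(x)\}\ge\gamma_0(x)\ge0.
\]
Let $\zeta$ be a bounded Borel function. In the last estimate, let the constant $\zeta'\in\mathbb Q^m$ tend to $\zeta(x)$, and then let $\e\to0$. This gives
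\begin{equation}\label{Gamma}
\zeta(x)\cdot b+\gamma_\zeta(x)\le\Gamma(x,b)\qquad\text{for a.e. }x\text{ and all }b.
\end{equation}
We shall prove that
\begin{equation}\label{dual}
\ol J(u,v)=\int_\Omega\Gamma(x,v)\,dx+\sigma(\Omega).
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{lower}
The inequality $\ge$ holds in \eqref{dual}.
\end{proposition}
\begin{proof}
Let $u_n\to u$ and $v_n\rightharpoonup v$ in $L^1$, with $J(u_n,v_n)$ converging to a finite limit. Along a subsequence, the measures $f(x,u_n,v_n,\nabla u_n)\LN\lfloor\Omega$ converge weakly$^*$ on $\ol\Omega$ to some $\mu\ge0$. For constant $\zeta$ we have $f\ge g_\zeta+\zeta\cdot b$. Hence, for open $A\Subset\Omega$,
\[
\mu(\ol A)\ge\ol G_\zeta(u;A)+\int_A\zeta\cdot v\,dx.
\]
Shrinking $A$ to a compact set and using inner regularity, we obtain $\mu\ge(\zeta\cdot v+\gamma_\zeta)\LN+\sigma$ on $\Omega$. So the density of $\mu$ is at least $\Gamma(x,v)$, and its singular part is at least $\sigma$.
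\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{upper}
The inequality $\le$ holds in \eqref{dual}.
\end{proposition}
\begin{proof}
{\bf Step 1: $\ol J(u,\cdot)$ is sequentially weakly lower semicontinuous on $L^1$.} By \eqref{super}, sequences with bounded energy are equi-integrable. They therefore converge weakly as soon as they converge against a fixed countable dense subset of $C(\ol\Omega;\R^m)$. A diagonal argument gives the claim, and also the existence of recovery sequences when $\ol J(u,v)$ is finite.

\smallskip\noindent{\bf Step 2: $\ol J(u,\cdot)$ is convex.} Let $\tau\in(0,1)$ and $\ol J(u,v^i)<+\infty$ for $i=1,2$. Take recovery sequences $(u_n^i,v_n^i)$ whose energy measures converge weakly$^*$ on $\ol\Omega$ to $\mu^i$. Then $\mu^i(\ol\Omega)=\ol J(u,v^i)$. For $k\in\mathbb N$ consider the stripes
\[
E_{k,s}:=\{x\in\R^N:kx_1-s\in[0,\tau]+\mathbb Z\},\qquad s\in(0,1).
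\]
By Fubini's theorem, the mean over $s$ of $\mu^1(E_{k,s})+\mu^2(\R^N\setminus E_{k,s})$ equals
\[
\ell:=\tau\ol J(u,v^1)+(1-\tau)\ol J(u,v^2).
\]
Choose $s$ for which this quantity is at most $\ell$ and $(\mu^1+\mu^2)(\partial E_{k,s})=0$. Write $E_k:=E_{k,s}$.

Let $\Sigma_\delta$ be the closed $\delta$-neighbourhood of $\partial E_k$. Take $0\le\varphi\le1$ with $\varphi=\chi_{E_k}$ outside $\Sigma_\delta$ and $|\nabla\varphi|\le1/\delta$, and put $w_n:=\varphi u_n^1+(1-\varphi)u_n^2$. Outside $\Sigma_\delta$, let $\eta_n:=\chi_{E_k}v_n^1+(1-\chi_{E_k})v_n^2$. In $\Sigma_\delta$, let $\eta_n$ be the selection \eqref{select} for $w_n$, with $\zeta=0$. Since $u_n^1-u_n^2\to0$ in $L^1$, coercivity gives
\[
\limsup_{n\to\infty}J(w_n,\eta_n)\le\ell+C(\LN+\mu^1+\mu^2)(\Sigma_\delta\cap\ol\Omega).
\]
The last term vanishes as $\delta\to0$.

Let $\delta=\delta_n\to0$ slowly enough that $\limsup_nJ(w_n,\eta_n)\le\ell$. Then $\{\eta_n\}$ is equi-integrable, so it converges weakly to $v_k:=\chi_{E_k}v^1+(1-\chi_{E_k})v^2$. Hence $\ol J(u,v_k)\le\ell$. Since $v_k\rightharpoonup\tau v^1+(1-\tau)v^2$, Step 1 gives convexity.

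\smallskip\noindent{\bf Step 3: duality.} Let $\zeta\in L^\infty(\Omega;\R^m)$, and let $u_n$ be a recovery sequence for $\ol G_\zeta(u;\Omega)$. Take $\eta_n$ as in \eqref{select}, with $w=u_n$ and $\delta=1/n$. Then $J(u_n,\eta_n)$ is bounded. So a subsequence of $\eta_n$ converges weakly to some $\eta$, and
\[
\ol J(u,\eta)-\int_\Omega\zeta\cdot\eta\,dx\le\ol G_\zeta(u;\Omega).
\]
In particular, $\ol J(u,\cdot)$ is proper. By Steps 1 and 2 and the Fenchel--Moreau theorem,
\begin{align*}
\ol J(u,v)&=\sup_{\zeta\in L^\infty}\Big\{\int_\Omega\zeta\cdot v\,dx+\inf_{\eta\in L^1}\Big(\ol J(u,\eta)-\int_\Omega\zeta\cdot\eta\,dx\Big)\Big\}\\
&\le\sup_{\zeta\in L^\infty}\int_\Omega(\zeta\cdot v+\gamma_\zeta)\,dx+\sigma(\Omega).
\end{align*}
Now apply \eqref{Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Propositions \ref{lower} and \ref{upper} give \eqref{dual}. By Lemma \ref{measure}, $\sigma$ is absolutely continuous with respect to $\HN\lfloor J_u+|D^cu|$. The mass of its part along $|D^cu|$ is, by definition, $\ol G^c(u)$. Proposition \ref{global} identifies its jump part and the functions $\gamma_\zeta$.
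\end{proof}

\subsection{Identification of the densities}

\begin{proposition}\label{identify}
Let $h\in\mathcal E$ satisfy $(A_2)$. Then $\mathcal Bh(x,\cdot,\cdot)=\Q h(x,\cdot,\cdot)$ for a.e.\ $x$. For $u\in BV(\Omega;\R^d)$, the density of $\ol H(u;\cdot)$ with respect to $|D^cu|$ is $(\Q h)^\infty(x,u,\xi_u)$.
\end{proposition}
\begin{proof}
Given $(x_0,z_0)$ and $k\in\mathbb N$, put $\e:=1/k$, $h_0:=h(x_0,z_0,\cdot)$ and $q:=\Q h_0$. Take $\delta$ and $L$ from $(A_2)$, with $B(x_0,\delta)\Subset\Omega$, and set $\rho:=2^{-k}\delta$.

\smallskip\noindent{\bf Bulk part.} By the Scorza--Dragoni theorem, a.e.\ $x_0$ is a density point of a compact set $E\subset\Omega$ such that $h$ is continuous on $E\times\R^d\times\R^{d\times N}$. Use $(A_2)$ for $|\xi|\ge L/\e$, and uniform continuity for smaller $\xi$. After decreasing $\delta$, and $\rho$ with it, we obtain
\[
|h(x,z,\xi)-h_0(\xi)|\le2\e|\xi|+\e+L\chi_{\Omega\setminus E}(x)\qquad\text{for }|x-x_0|,|z-z_0|\le\delta.
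\]
Apply Lemma \ref{freeze} b) to $u_0=z_0+\xi_0(\cdot-x_0)$ on $R=Q(x_0,r)$, and note that $\m_{h_0}(u_0;R)=r^Nq(\xi_0)$. Letting $r\to0$ gives
\[
|\mathcal Bh(x_0,z_0,\xi_0)-q(\xi_0)|\le C\e(1+|\xi_0|).
\]
Since $\e$ is arbitrary, the first claim follows. By Proposition \ref{global}, it implies $\ol H(w;A)=\int_A\Q h(x,w,\nabla w)\,dx$ for $w\in W^{1,1}(A;\R^d)$.

\smallskip\noindent{\bf Cantor part.} Now let $(x_0,z_0)$ be arbitrary. By \eqref{Qstable}, for $|x-x_0|,|z-z_0|\le\delta$,
\begin{equation}\label{near}
|\Q h(x,z,\xi)-q(\xi)|\le C\e(1+|\xi|)+L,\qquad|(\Q h)^\infty(x,z,\xi)-q^\infty(\xi)|\le C\e|\xi|.
\end{equation}
Put
\[
V:=\{x\in B(x_0,\delta)\setminus S_u:|u(x)-z_0|<\rho\},
\]
and let $A\Subset B(x_0,\delta)$ be a ball with $|Du|(\partial A)=0$. Below, $L'$ denotes constants that may depend on $\e$, $x_0$ and $z_0$, but not on $A$.

For the lower estimate, let $u_n$ be a recovery sequence on $A$. Along a subsequence, Lemma \ref{freeze} a) holds for every $u_n$ with the same $j$. Since $|T_j\circ u_n-z_0|\le\delta$ and $q\le h_0$,
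\[
\limsup_n\int_Aq(\nabla(T_j\circ u_n))\,dx\le\ol H(u;A)+C\e\lambda_u(A)+L'|A|.
\]
The approximate limit of $u-T_j\circ u$ vanishes on $V$. So $D^c(T_j\circ u)=D^cu$ on $V$, by (F4). Then (F5) yields
\begin{equation}\label{clow}
\int_{A\cap V}q^\infty(\xi_u)\,d|D^cu|\le\ol H(u;A)+C\e\lambda_u(A)+L'|A|.
\end{equation}

For the upper estimate, let $u_n:=u*\varrho_n$, with standard mollifiers supported in $B(0,1/n)$. Put $A_n:=A\cap\{|u_n-z_0|>\delta\}$. If $y\in V$, then $\sup_{B(y,1/n)}|u_n-u(y)|\to0$. Hence $(\chi_{A_n}*\varrho_n)(y)=0$ for large $n$, and the same holds for $y\notin\ol A$. By dominated convergence,
\[
\limsup_n\int_{A_n}|\nabla u_n|\,dx\le\limsup_n\int\chi_{A_n}*\varrho_n\,d|Du|\le|Du|(A\setminus V).
\]
Since $q$ is Lipschitz, $q^\infty$ is continuous and $q\le q^\infty+\e|\xi|+L'$. Moreover, $u_n\to u$ strictly on $A$. Use lower semicontinuity, the bulk part, \eqref{near} on $A\setminus A_n$, and Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. We obtain
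\begin{align}
\ol H(u;A)&\le\liminf_n\int_A\Q h(x,u_n,\nabla u_n)\,dx\notag\\
&\le\int_Aq^\infty\Big(\frac{dDu}{d|Du|}\Big)\,d|Du|+C\e\lambda_u(A)+L'|A|+C|Du|(A\setminus V).\label{cup}
\end{align}

Divide \eqref{clow} and \eqref{cup} by $|D^cu|(A)$, and shrink $A$ to its centre. By the Besicovitch theorem and \eqref{near},
\[
\Big|\frac{d\ol H(u;\cdot)}{d|D^cu|}-(\Q h)^\infty(x,u,\xi_u)\Big|\le C\e\qquad|D^cu|\text{-a.e. in }V.
\]
For fixed $\e$, countably many of the sets $B(x_0,\delta)\times B(z_0,\rho)$ cover $\Omega\times\R^d$. The corresponding sets $V$ cover $\Omega\setminus S_u$. Letting $\e\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{implies}, each $g_\zeta$ with $\zeta\in\mathbb Q^m$ satisfies $(A_2)$. Proposition \ref{identify} and Lemma \ref{envelope} a) show that the bulk density in Theorem \ref{general} is $\hat f$. Lemma \ref{surface} b) and Proposition \ref{identify} identify the other two terms.
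\end{proof}

\section{Main Results: $BV\times L^\infty$}\label{Linfty}

\begin{proof}[Proof of Theorem \ref{maininfty}]
Let $f^M$ be the restriction of $f$ to $U=\ol B(0,M)$, and let $\ol J^M$ be the corresponding relaxed functional. The function $f^M$ satisfies $(A_1)$ and $(A_2)$. Weakly$^*$ convergent sequences are bounded, and for bounded sequences weak$^*$ convergence in $L^\infty$ is equivalent to weak convergence in $L^1$. Hence $\ol J_\infty=\inf_M\ol J^M$.

For $M>\|v\|_{L^\infty}$, Theorem \ref{main} and Lemma \ref{envelope} a) represent $\ol J^M(u,v)$ with the densities $\CQ f^M$, $K_{g^M}$ and $(\Q g^M)^\infty$. These are nonnegative, nonincreasing in $M$, and integrable along $(u,v)$. Also $\inf_M\CQ f^M=\CQ f$ by definition. Monotone convergence gives the formula.
\end{proof}

\begin{remark}\rm
Without $(H_0)$, the singular densities for $p=\infty$ cannot be computed from $\CQ f$. Take
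\[
f(b,\xi):=|\xi|+(|\xi|-e^{|b|})^+.
\]
Letting $\eta$ oscillate with large amplitude shows that $\CQ f=|\xi|$. On the other hand, $g^M=|\xi|+(|\xi|-e^M)^+$ is convex, with recession function $2|\xi|$. Thus
\[
\ol J_\infty(u,v)=\int_\Omega|\nabla u|\,dx+2|D^su|(\Omega).
\]
Both $f$ and $\CQ f$ satisfy $(H_1)_\infty$--$(H_3)_\infty$, and the last theorem in the Appendix of the arXiv version of \cite{CZ} would give $|Du|(\Omega)$. Theorem \ref{maininfty} therefore also corrects that statement.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
We treat all exponents together. Take $U=\R^m$ if $p<\infty$, and $U=\ol B(0,M)$ if $p=\infty$. In both cases a) and b), $(A_2)$ holds by Remark \ref{implies}, and \eqref{fpinf} is a limit.

By $(H_0)$ and Lemma \ref{envelope} a), $g$ is quasiconvex and $\hat f=f$ in the interior of $U$. By Lemma \ref{envelope} b) and (F4), the Cantor density is $f_p^\infty(x,u,0,\xi_u)$. It remains to identify the jump density.

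The functions $b\mapsto f(x,z,t^{1/p}b,t\xi)/t$ are convex on $\R^m$, so they converge locally uniformly. Their minimizers over $U$ remain bounded. Hence
\[
\tfrac1tg(x,z,t\xi)\to g^\infty(x,z,\xi)=\min_{b\in U}f_p^\infty(x,z,b,\xi),
\]
and Lemma \ref{surface} c) applies. Given $w\in\mathcal A$, choose a measurable almost minimizer $\eta$ of $f_p^\infty(x,w,\cdot,\nabla w)$ on $\{|\nabla w|\le n\}$, where it is bounded, and put $\eta=0$ elsewhere. Letting $n\to\infty$, we find that $K_g$ is the infimum in \eqref{Kp} without the constraint on the mean of $\eta$. For $p=\infty$, the same holds for $\inf_MK_{g^M}$.

This constraint does not affect the infimum. Extend $(w,\eta)$ periodically, and for an integer $k\ge2$ set
\[
(w_k,\eta_k)(y):=\begin{cases}\big(w(ky),\,k^{1/p}\eta(ky)\big)&\text{if }|y\cdot\nu|<\frac1{2k},\\[2pt]
\big(z^\pm,\,-\frac{k^{1/p}}{k-1}\int_{Q_\nu}\eta\big)&\text{if }\pm y\cdot\nu\ge\frac1{2k}.\end{cases}
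\]
Then $w_k\in\mathcal A$, and $\eta_k$ has mean zero. By homogeneity, the energy in the slab equals that of $(w,\eta)$. The remaining energy is $O(k^{1-p})$ if $p<\infty$, and zero if $p=\infty$.
\end{proof}

\section{Appendix: two counterexamples}

We prove Theorem \ref{examples}. In both examples $f=|b|^p+h$ if $p<\infty$, and $f=h$ if $p=\infty$, where $h\in\mathcal E$ is continuous, nonnegative and quasiconvex. Then $(H_0)$ and $(H_1)_p$ hold, and $\ol J_p(u,0)=\ol H(u;\Omega)$.

\subsection{Failure of \eqref{CZ} without $(H_3)_p$}

{\bf Step 1: a function with no recession limit.} In $\R^{3\times2}$, let
\[
P:=e_1\otimes e_2+e_3\otimes e_1,\qquad S:=\{0\}\cup\{4^kP:k\in\mathbb Z\},\qquad W_0:=\Q\dist(\cdot,S).
\]
The function $W_0$ is quasiconvex and $1$-Lipschitz, and $W_0(4\xi)=4W_0(\xi)$. Since the distance to a ray is convex,
\[
\dist(\xi,[0,\infty)P)\le W_0(\xi)\le\dist(\xi,S)\le|\xi|.
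\]

We claim that $W_0(2P)>0$. Otherwise there are $\varphi_n\in W_0^{1,\infty}(Q;\R^3)$ with $\dist(2P+\nabla\varphi_n,S)\to0$ in $L^1$. Then $\dist(\nabla\varphi_n,\R P)\to0$ in $L^1$. In particular, $\nabla\varphi_n^2\to0$ and $\bar\partial(\varphi_n^3+i\varphi_n^1)\to0$ in $L^1$. The Beurling transform is of weak type $(1,1)$, so $\nabla\varphi_n\to0$ in measure. This is impossible, because $\dist(2P,S)>0$.

It follows that the continuous function $W_0^\infty(\xi)=\max_{1\le t\le4}W_0(t\xi)/t$ is positive for $\xi\ne0$. Hence $W_0^\infty\ge\alpha|\xi|$ for some $\alpha\in(0,1]$.

\smallskip\noindent{\bf Step 2: the integrand.} For $z\in\R^3$, put $s(z):=(z_2^2+z_3^2)^{1/2}$ and $\chi(z):=(1-2|s(z)-1|)^+$. Where $\chi(z)>0$, let $O_z$ be the rotation about $e_1$ that takes $e_2$ to $(0,z_2,z_3)/s(z)$. Define
\[
h(z,\xi):=\xi_{12}+2\chi(z)W_0(O_z^T\xi)+2(1-\chi(z))|\xi|.
\]
This function is quasiconvex, and $|h(z,\xi)-h(z',\xi)|\le C|z-z'||\xi|$. So $(H_2)_p$ holds.

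Write $O_z^T\xi=tP+E$, with $t\ge0$ and $|E|=\dist(O_z^T\xi,[0,\infty)P)$. Then $\xi_{12}=t+E_{12}$, and
\[
\xi_{12}+2W_0(O_z^T\xi)\ge t+|E|\ge|\xi|/\sqrt2.
\]
Therefore $|\xi|/\sqrt2\le h\le3|\xi|$. Moreover, $f_p^\infty\ge h^\infty\ge\xi_{12}+2\alpha|\xi|$.

Fix $\ell>3/\alpha$. Every $w\in\mathcal A(\ell e_1,0,e_2)$ satisfies $\int\partial_2w^1=\ell$. Consequently,
\[
K_p(x,\ell e_1,0,e_2)\ge(1+2\alpha)\ell>\ell+6.
\]

\smallskip\noindent{\bf Step 3: a cheaper transition.} Let $\beta(t):=(1-\dist(t,[0,\ell]))^+$ and
\[
w(x):=\big(\min\{x_2^+,\ell\},\ \beta(x_2)\cos x_1,\ \beta(x_2)\sin x_1\big).
\]
For $0<x_2<\ell$ we have $\chi(w)=1$ and $\nabla w=O_wP$, so $h(w,\nabla w)=1$. In the two adjacent strips of width one, $\partial_2w^1=0$ and $|\nabla w|\le\sqrt2$, so $h(w,\nabla w)\le3$. Elsewhere $h(w,\nabla w)=0$.

Let $\Omega=(-1,1)^2$. The maps $w(4^kx)$ converge in $L^1$ to $u:=\ell e_1\chi_{\{x_2>0\}}$. Since $h(z,4\xi)=4h(z,\xi)$, their energies are at most $2(\ell+6)$. Thus $\ol J_p(u,0)\le2(\ell+6)$, whereas the right-hand side of \eqref{CZ} is strictly larger. This proves Theorem \ref{examples} i).

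\subsection{Failure of the representation under growth conditions alone}

{\bf Step 1: the integrand.} Let $\Omega=(-1,2)$, and let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set. Let $c$ be the Cantor function, extended by $0$ on the left and by $1$ on the right.

Take a perfect, nowhere dense set $Z_0\subset[0,1]$ of measure $\frac12$ that contains $0$ and $1$. Let $I_k$, $k\ge1$, be its gaps, with midpoints $s_k$, and put $Z:=Z_0+\mathbb Z$. Choose $1$-periodic Lipschitz functions $0\le\phi_k\le1$, supported in $I_k+\mathbb Z$ and equal to $1$ on the middle third of $I_k$. Then $\sum_k\phi_k\le1$.

Let $c_k$ be a mollification of $c$ with radius less than $1/k$, so close to $c$ that
\[
\|c_k-c\|_\infty\le\min\Big\{\frac{|I_k|}6,\ \frac{2^{-k-2}}{{\rm Lip}\,\phi_k}\Big\}.
\]
Define
\[
\Theta(x,z):=\dist(x,\mathcal C)^{-1/4}+\sum_k\phi_k(z-c(x))\,c_k'(x),\qquad h(x,z,\xi):=2|\xi|-\min\{\xi^+,\Theta(x,z)\}.
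\]
The sum is locally finite away from $\mathcal C$, and $\Theta\to+\infty$ at $\mathcal C$. So $\Theta$ is continuous with values in $(0,+\infty]$, and $h$ is continuous. Also, $h$ is convex in $\xi$ and $|\xi|\le h\le2|\xi|$. The function $\dist(\cdot,\mathcal C)^{-1/4}$ is integrable on $\Omega$, because $2\cdot3^{-3/4}<1$.

\smallskip\noindent{\bf Step 2: an upper estimate.} For $w=c_k+s_k+n$ with $n\in\mathbb Z$, we have $\phi_k(w-c)=1$. Hence $\Theta(x,w)\ge w'\ge0$ and $H(w;\Omega)=1$. Every point of $Z_0$ is a limit of midpoints $s_k$ along a sequence $k\to\infty$. Together with $h\le2|\xi|$, this gives
\begin{equation}\label{cheap}
\ol H(c+s;\Omega)\le2-\chi_Z(s)\qquad\text{for all }s\in\R.
\end{equation}

\smallskip\noindent{\bf Step 3: a lower estimate.} Let $w\in W^{1,1}(\Omega)$, and put $\psi_k:=\phi_k(w-c)$. This function is continuous, with variation at most ${\rm Lip}\,\phi_k\,(1+\int_\Omega|w'|)$. Since $c_k=c$ on $\partial\Omega$, integration by parts gives
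\[
\sum_k\int_\Omega\psi_kc_k'\,dx=\sum_k\int_\Omega\psi_k\,dDc-\sum_k\int_\Omega(c_k-c)\,dD\psi_k\le1+\frac14\Big(1+\int_\Omega|w'|\,dx\Big).
\]
Thus $H(w;\Omega)\ge\frac74\int_\Omega|w'|\,dx-C_1$, with $C_1$ independent of $w$. Therefore
\begin{equation}\label{dear}
\ol H(\Lambda c+s;\Omega)\ge\tfrac74\Lambda-C_1\qquad\text{for all }\Lambda>0\text{ and }s\in\R.
\end{equation}

\smallskip\noindent{\bf Step 4: conclusion.} Suppose that \eqref{norep} holds. Testing it with constants shows that $\Phi(x,z,0)=0$ for a.e.\ $(x,z)$. By Fubini's theorem, for each $\Lambda$ the bulk term of $\Lambda c+s$ vanishes for a.e.\ $s$. Set
\[
F_\Lambda(s):=\int_\Omega\Psi(x,\Lambda c(x)+s,1)\,dDc(x).
\]
By \eqref{cheap} and \eqref{dear}, $F_1\le2-\chi_Z$ and $F_\Lambda\ge\frac74-C_1/\Lambda$ a.e. For positive integers $n$ and $\Lambda$, Fubini's theorem and the substitution $s'=s+(\Lambda-1)c(x)$ give
\[
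n\Big(\frac74-\frac{C_1}\Lambda\Big)\le\int_0^nF_\Lambda\,ds\le\int_0^{n+\Lambda}F_1\,ds'\le\frac32(n+\Lambda).
\]
This is false if $\Lambda>4C_1$ and $n$ is large. The proof of Theorem \ref{examples} is complete.

\end{document}
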